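\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\de}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp Non-Resonance Conditions for the Regularity of Time-Periodic Solutions to Semilinear Hyperbolic PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

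\begin{document}
\maketitle

\begin{abstract}
We study time-periodic solutions to autonomous semilinear hyperbolic problems. For 1D first-order systems of any size with nonlinear boundary conditions, we show that a continuous weak solution is $C^\infty$-smooth in time if a certain linear difference equation has no nontrivial bounded solution. It is analytic in time if, in addition, the nonlinearities are analytic. This non-resonance condition is necessary and sufficient for the linearization to have finite-dimensional kernel and closed range. If it fails for an $n\times n$ linear system with distinct speeds and time-independent coefficients, then an arbitrarily small coupling of the diagonal part produces solutions of every finite regularity. For $2\times2$ systems it replaces the pointwise conditions of Kmit and Recke by an averaged one.

We also answer, for wave equations with Dirichlet conditions, their question about several space dimensions. If an integral of the first-order coefficients of the linearization vanishes along no ray, then the linearization is Fredholm of index zero and a periodic $C^1$-solution is smooth.
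\end{abstract}

\section{Introduction}

Our subject is the regularity of time-periodic solutions to semilinear first-order hyperbolic systems on an interval and to semilinear wave equations in any space dimension. Kmit and Recke \cite{KR} proved smoothness of such solutions for $2\times2$ systems and for 1D wave equations, under non-resonance conditions which have to hold at every instant of time. We determine the optimal condition, and we remove the restrictions on the size of the system and, for wave equations, on the dimension.

We begin with first-order systems. Put $\T:=\R/\Z$ and $\Pi:=\T\times[0,1]$, so that functions on $\Pi$ have period one in $t$. Consider on $\Pi$ the problem
\begin{equation}\label{sys}
\begin{array}{l}
\de_tu_j+a_j(x)\de_xu_j=f_j(x,u),\quad j=1,\dots,n,\\[1mm]
h(u(t,0),u(t,1))=0.
\end{array}
\end{equation}
Here $u=(u_1,\dots,u_n)\in\R^{d_1}\times\dots\times\R^{d_n}=\R^d$, so that multiple characteristics are allowed, and $h:\R^d\times\R^d\to\R^m$. Our assumptions are
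\begin{equation}\label{ass}
\begin{array}{l}
a_j\in C([0,1])\mbox{ has no zeros},\quad a_j\ne a_k\mbox{ almost everywhere if }j\ne k,\\[1mm]
h\in C^\infty,\quad \de_u^\alpha f\mbox{ exists and is continuous on }[0,1]\times\R^d\mbox{ for all }\alpha.
\end{array}
\end{equation}
Let $\tau_j(x):=\int_0^x dy/a_j(y)$ and $\theta_j:=\tau_j(1)$. A \emph{weak solution} is a function $u\in C(\Pi;\R^d)$ which satisfies the boundary condition and
\begin{equation}\label{weak}
u_j(s+\tau_j(x),x)=u_j(s,0)+\int_0^x\frac{f_j(y,u(s+\tau_j(y),y))}{a_j(y)}\,dy,\quad (s,x)\in\Pi,\ j\le n.
\end{equation}
The weak solutions of \cite[Theorem 1.1]{KR} satisfy \eqref{weak}, as integration along characteristics shows.

Given $u$, let $b_{jk}(t,x):=\de_{u_k}f_j(x,u(t,x))$, and let $H_0(t)$, $H_1(t)$ be the two partial derivatives of $h$ at $(u(t,0),u(t,1))$. Define $d_j\times d_j$ matrices by
\[
a_j(x)\de_xE_j(s,x)=b_{jj}(s+\tau_j(x),x)E_j(s,x),\quad E_j(s,0)=I,\quad c_j(t):=E_j(t-\theta_j,1).
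\]
For $w:\T\to\R^d$ put
\[
[Tw](t):=H_0(t)w(t)+H_1(t)\big(c_1(t)w_1(t-\theta_1),\dots,c_n(t)w_n(t-\theta_n)\big).
\]
Our non-resonance condition reads
\begin{equation}\label{NR}
\mbox{if $w:\T\to\R^d$ is bounded and $[Tw](t)=0$ for all $t$, then $w\equiv0$.}
\end{equation}
In \eqref{NR} the function $w$ is defined at every point and need not be continuous.

We call $f$ \emph{analytic in $u$} if $|\de_u^\alpha f|\le C^{|\alpha|+1}\alpha!$ on each compact subset of $[0,1]\times\R^d$, with $C$ depending on the subset.

\begin{theorem}\label{thm:sys}
Assume \eqref{ass}, and let $u$ be a weak solution to \eqref{sys} which satisfies \eqref{NR}.

(i) The function $u$ is a classical solution, and $\de_t^ku\in C^1(\Pi;\R^d)$ for all $k\ge0$.

(ii) If all $a_j$ and $f$ are $C^\infty$-smooth, then so is $u$.

(iii) If $h$ is analytic and $f$ is analytic in $u$, then $t\mapsto u(t,\cdot)\in C([0,1];\R^d)$ is analytic. If all $a_j$, $f$ and $h$ are analytic in all variables, then so is $u$.
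\end{theorem}

The next two theorems show that \eqref{NR} is optimal. Let $X$ be the space of all $v\in C(\Pi;\R^d)$ such that each $v_j$ has a continuous derivative $[Av]_j$ along the vector field $\de_t+a_j\de_x$. Its norm is $\|v\|_\infty+\|Av\|_\infty$. With $Y:=C(\Pi;\R^d)\times C(\T;\R^m)$, the linearization of \eqref{sys} at $u$ is
\[
L:X\to Y,\qquad Lv:=\big(Av-\de_uf(\cdot,u)v,\ H_0v(\cdot,0)+H_1v(\cdot,1)\big).
\]

\begin{theorem}\label{thm:iff}
Assume \eqref{ass}. For a weak solution $u$ to \eqref{sys} the following are equivalent.

(a) Condition \eqref{NR} holds.

(b) The operator $L$ has finite-dimensional kernel and closed range.

(c) The function $u$ has a continuous time derivative, and so has every $v\in X$ for which $Lv$ has one.
\end{theorem}

\begin{theorem}\label{thm:nec}
Let $n=m\ge2$, $d_1=\dots=d_n=1$, and $h(y,z)=H_0y+H_1z$ with constant matrices. Fix $a_j$ as in \eqref{ass} and $b_j\in C([0,1])$, and consider all $f$ as in \eqref{ass} with $\de_{u_j}f_j(x,u)\equiv b_j(x)$. Then $c_j=\exp\int_0^1b_j/a_j\,dx$, and \eqref{NR} is equivalent to
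\begin{equation}\label{det}
\inf_{N\in\Z}\big|\det\big(H_0+H_1\diag(c_je^{-2\pi iN\theta_j})\big)\big|>0.
\end{equation}
If \eqref{det} fails, then one of these $f$, linear in $u$ and with arbitrarily small off-diagonal coefficients, has the following property. For each $l\ge0$ there is a weak solution to \eqref{sys}, classical if $l\ge1$, such that $\de_t^lu$ is continuous but $u(\cdot,0)\notin C^{l+1}$.
\end{theorem}

The systems of \cite{KR} have two scalar components and the boundary conditions
\begin{equation}\label{refl}
u_1(t,0)=r_1u_2(t,0),\qquad u_2(t,1)=r_2u_1(t,1).
\end{equation}
For them we put $\theta:=\theta_1-\theta_2$ and $\rho(t):=r_1r_2c_1(t)/c_2(t)$, and we agree that $\ln0=-\infty$.

\begin{corollary}\label{cor:22}
Assume \eqref{ass} with $n=d=2$ and the boundary conditions \eqref{refl}.

(i) Condition \eqref{NR} is equivalent to
\begin{equation}\label{av}
\begin{array}{ll}
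\displaystyle\int_0^1\ln|\rho(t)|\,dt\ne0&\mbox{if $\theta$ is irrational},\\[3mm]
\displaystyle\prod_{k=0}^{q-1}\rho(t+k/q)\ne1\mbox{ for all }t\quad&\mbox{if $\theta=p/q$ in lowest terms, $q\ge1$}.
\end{array}
\end{equation}

(ii) Fix $a_1,a_2,r_1,r_2$. All classical solutions for all $f$ are $C^\infty$-smooth in $t$ if and only if either $r_1r_2=0$, or $r_1r_2<0$ and $\theta$ is rational with odd denominator.
\end{corollary}

We turn to second-order equations. The 1D problem treated in \cite{KR} is
\begin{equation}\label{eq1}
\de_t^2u-a(x)^2\de_x^2u=f(x,u,\de_tu,\de_xu)\mbox{ on }\Pi,\qquad u(t,0)=\de_xu(t,1)=0.
\end{equation}
Here $a\in C^1([0,1])$ has no zeros, and $f$ is continuous together with all its derivatives in the last three arguments. Let $\de_kf$ be the derivative in the $k$-th argument, evaluated along $u$. Put $b_\pm:=\de_3f\pm\de_4f/a$ and $\alpha(x):=\int_x^1dy/a(y)$.

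\begin{corollary}\label{cor:eq}
A $C^2$-solution to \eqref{eq1} has the properties (i)--(iii) of Theorem \ref{thm:sys} if \eqref{av} holds with
\[
\theta=-2\alpha(0),\qquad \rho(t)=-\exp\Big(-\int_0^1\frac{b_+(t+\alpha(x),x)+b_-(t-\alpha(x),x)}{2a(x)}\,dx\Big).
\]
For irrational $\theta$ this means $\int_\Pi\de_3f/a\,dt\,dx\ne0$. For rational $\theta$ with odd denominator it always holds.
\end{corollary}

Now let $M$ be a compact connected smooth Riemannian manifold with $\dim M\ge2$ and with smooth, possibly empty, boundary. On $\Omega:=\T\times M$ we consider
\begin{equation}\label{eq}
\Box u:=\de_t^2u-\Delta u=f(x,u,\de_tu,\nabla u),\qquad u=0\mbox{ on }\T\times\de M.
\end{equation}
The function $f$ is defined on the vector bundle $\R^2\times TM$ over $M$. We assume that
\begin{equation}\label{eqass}
\begin{array}{l}
\mbox{no geodesic has a contact of infinite order with }\de M,\\
f\mbox{ and all its derivatives in the fibre variables are continuous.}
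\end{array}
\end{equation}
The first assumption is the usual one in the control theory of waves. It holds, for example, for bounded Euclidean domains whose boundary is analytic or has positive principal curvatures.

Let $\Gamma$ be the set of all \emph{rays} $\gamma:\R\to M$. These are the unit speed generalized geodesics of Melrose and Sj\"ostrand \cite{MS}, which are reflected at $\de M$ or glide along it. For $u\in C^1(\Omega)$ let $b_0:=\de_2f$, $b:=\de_3f$ and the vector field $c:=\de_4f$ be evaluated along $u$, and put
\[
\beta_t(\gamma):=\frac12\int_0^t\big(b(s,\gamma(s))-c(s,\gamma(s))\cdot\dot\gamma(s)\big)\,ds.
\]
The non-resonance condition is now
\begin{equation}\label{NR2}
\mbox{there is $l\in\N$ such that $\beta_l(\gamma)\ne0$ for all $\gamma\in\Gamma$.}
\end{equation}

\begin{theorem}\label{thm:eq}
Assume \eqref{eqass}. Let $u\in C^1(\Omega)$ solve \eqref{eq} in the sense of distributions and satisfy \eqref{NR2}.

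(i) For all $k\ge0$ we have $\de_t^ku\in C^1(\Omega)$.

(ii) If $f$ is $C^\infty$-smooth, then $u\in C^\infty(\Omega)$.

(iii) If $f$ extends to a $C^\infty$-function, holomorphic in the fibres, on a neighbourhood of $\R^2\times TM$ in the complexified bundle, then $t\mapsto u(t,\cdot)\in C^1(M)$ is analytic.
\end{theorem}

\begin{theorem}\label{thm:fred}
Assume \eqref{eqass}, and let $u\in C^1(\Omega)$. Equip $\X:=\{v\in H_0^1(\Omega):\Box v\in L^2(\Omega)\}$ with the graph norm, and define $L:\X\to L^2(\Omega)$ by $Lv:=\Box v-b_0v-b\,\de_tv-c\cdot\nabla v$.

(i) If \eqref{NR2} holds, then $L$ is Fredholm of index zero.

(ii) Suppose that the rays without a positive integer period are dense in $\Gamma$ for locally uniform convergence. If $L$ has finite-dimensional kernel and closed range, then \eqref{NR2} holds.
\end{theorem}

\begin{remark}
The conditions of \cite[Theorem 1.1]{KR}, as they are used in the proof of Lemma 2.6 there, say that $|\rho|$ never takes the value one, or that $|\tilde\rho|$ never does, where $\tilde\rho(t):=r_1r_2c_1(t+\theta_1)/c_2(t+\theta_2)$. (In the statements of \cite{KR}, $\ln|r_1r_2|$ should be read as $-\ln|r_1r_2|$, and $b_+-b_-$ as $b_++b_-$.) Each of them implies \eqref{av}. Indeed, $\tilde\rho$ gives the same integral as $\rho$ and, up to a shift of $t$, the same product. Hence our results contain both main theorems of \cite{KR}.

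Condition \eqref{av} allows $\ln|\rho|$ to change sign, and for odd $q$ it allows $\rho\equiv-1$. The counterexample in \cite[Remark 2.3]{KR} has $\theta=1/2$. Theorem \ref{thm:nec} shows that no Diophantine assumption on $\theta$ can replace \eqref{av}.
\end{remark}

\begin{remark}
For larger systems, sufficient conditions of contraction type are given in \cite[Remark 1.7]{KR} and in the recent paper \cite{KR26}. The latter also admits time-dependent or quasilinear speeds and integral terms, which we do not consider. For \eqref{sys} its condition says that one reflection followed by one passage along the characteristics is a contraction in the supremum norm. This implies \eqref{NR}. A condition of the type \eqref{det} was used for linear problems in \cite{KR10}.

Theorem \ref{thm:sys} (i) and (ii) also cover $f$ and $h$ which depend smoothly and periodically on $t$. One writes them as functions of $z:=(\cos2\pi t,\sin2\pi t)$ and adds $z_1,z_2$ as unknowns, with $\de_tz_1+a\de_xz_1=-2\pi z_2$, $\de_tz_2-a\de_xz_2=2\pi z_1$, $z(t,0)=z(t,1)$ and $|z(t,0)|^2=1$. Here $a$ is a large irrational number. If $Tw=0$ for the enlarged system, then the new part of $w$ has period $1/a$ and is orthogonal to $z(t)$ for all $t$, so it vanishes.
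\end{remark}

\begin{remark}
Regularity and Fredholmness in several space dimensions were left open in \cite[Remark 1.6]{KR}. Smoothness or analyticity in time of bounded solutions is known for solutions close to a constant \cite{HS}, and for linearly damped wave equations with a nonlinearity $f(x,u)$ that is compact in the energy space \cite{HR,JL}. Theorem \ref{thm:eq} needs no smallness, no compactness and no pointwise sign of $b$. For example, it applies to all periodic $C^1$-solutions if $f=f(x,u,\de_tu)$, $\de_3f\le0$, and $\de_3f<0$ for $x$ in an open subset of $M$ which every ray meets within a fixed time.

The relation between integrals along rays and the high-frequency behaviour of linear waves goes back, for smooth coefficients, to works such as \cite{KT,Leb}; see \cite{Kl} for time-dependent damping. Our coefficients are merely continuous. We derive what we need from the theory of the free wave equation.
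\end{remark}

\begin{remark}
Several of our tools are classical. Condition \eqref{NR} is of the kind introduced by Favard \cite{Fav}, and \eqref{av} is the known invertibility criterion for weighted shift operators \cite{Ant}. Lemma \ref{lem:abs} is a variant of the theorem of Dancer \cite{Dan} used in \cite{KR}. Lemma \ref{lem:coc} is a scalar case of results in \cite{SS,Sel}. The proof of Lemma \ref{lem:hom} adapts the multiplicative domain argument of Choi \cite{Choi}, and Subsection \ref{sec:boot} uses an elementary form of paralinearization \cite{Bony}.
\end{remark}

\begin{remark}
An individual resonant solution can be smooth, as $u=0$ in Theorem \ref{thm:nec} shows. If the diagonal coefficients depend on time, we prove necessity only in the sense of Theorem \ref{thm:iff}, and in several dimensions only in the sense of Theorem \ref{thm:fred} (ii). In several dimensions we do not treat Neumann conditions or contacts of infinite order.
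\end{remark}

First-order systems are dealt with in Section \ref{sec:sys} and second-order equations in Section \ref{sec:eq}. The Appendix contains two abstract lemmas which are used in both sections. Throughout, $[S_\vp v](t,x):=v(t+\vp,x)$, and
\begin{equation}\label{PN}
P_Nv:=\int_0^1\sum_{|j|\le N}e^{2\pi ij\vp}S_\vp v\,d\vp
\end{equation}
is the $N$-th Fourier partial sum in time.

\section{Proofs for first-order systems}\label{sec:sys}

In this section \eqref{ass} holds and $u$ is a weak solution to \eqref{sys}.

\subsection{Weak formulation}

For $v\in C(\Pi;\R^d)$ write $V_j(s,x):=v_j(s+\tau_j(x),x)$. Then $v\in X$ means that all $\de_xV_j$ exist and are continuous, and $[Av]_j(s+\tau_j(x),x)=a_j(x)\de_xV_j(s,x)$. The space $X$ is complete, and the $S_\vp$ form a strongly continuous group of isometries on it. The map
\[
\F:X\to Y,\qquad \F(v):=\big(Av-f(\cdot,v),\ h(v(\cdot,0),v(\cdot,1))\big),
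\]
is $C^\infty$-smooth, and it is analytic under the assumptions of Theorem \ref{thm:sys} (iii). Its zeros are the weak solutions. Hence $\F(S_\vp u)=0$ for all $\vp$. Moreover, $\F'(u)=L$.

Split $(b_{jk})=B+\widetilde B$ into its block diagonal and off-diagonal parts, and let $Rv:=H_0v(\cdot,0)+H_1v(\cdot,1)$. Define bounded operators $E:C(\T;\R^d)\to X$ and $D:C(\Pi;\R^d)\to X$ by
\begin{align*}
[Ew]_j(s+\tau_j(x),x)&:=E_j(s,x)w_j(s),\\
[Dg]_j(s+\tau_j(x),x)&:=E_j(s,x)\int_0^xE_j(s,y)^{-1}g_j(s+\tau_j(y),y)\,\frac{dy}{a_j(y)}.
\end{align*}
By the definitions and by variation of constants,
\begin{equation}\label{voc}
(A-B)E=0,\quad (A-B)D=I,\quad RE=T,\quad v=Ev(\cdot,0)+D(A-B)v\ \mbox{ for }v\in X.
\end{equation}

Let $j\ne l$ and $\psi:=\tau_j-\tau_l$. The set $\{\psi'\ne0\}$ has full measure and is a countable union of intervals on which $\psi$ is a diffeomorphism. Therefore
\begin{equation}\label{ac}
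\mbox{the image under $\psi$ of an absolutely continuous measure is absolutely continuous.}
\end{equation}

\begin{lemma}\label{lem:osc}
Let $(v^k)$ be bounded in $X$, and let $\|P_Nv^k\|_\infty\to0$ as $k\to\infty$ for each $N$. Then $\|D\widetilde Bv^k\|_\infty\to0$.
\end{lemma}

\begin{proof}
It suffices to show that, for $j\ne l$, $\psi=\tau_j-\tau_l$ and a continuous matrix function $g$,
\[
\int_0^xg(s,y)V_l^k(s+\psi(y),y)\,dy\to0\quad\mbox{uniformly on }\Pi.
\]
The $V_l^k$ are uniformly bounded, and uniformly Lipschitz in their second argument. Let $y_i:=i/p$. On $[y_i,y_{i+1}]$ replace the second arguments of $g$ and $V_l^k$ by $y_i$, and replace $x$ by the nearest $y_i$. The error tends to zero as $p\to\infty$, uniformly in $k,s,x$. So it remains to consider, for fixed $p$ and $i$,
\[
\int_{y_i}^{y_{i+1}}V_l^k(s+\psi(y),y_i)\,dy=\int_\T V_l^k(s+r,y_i)\varrho(r)\,dr,
\]
where $\varrho\in L^1(\T)$ exists by \eqref{ac}. If $\varrho$ is replaced by a trigonometric polynomial, the right-hand side tends to zero uniformly in $s$ by assumption. Such polynomials are dense in $L^1(\T)$.
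\end{proof}

\subsection{The a priori estimate}

\begin{lemma}\label{lem:T}
If \eqref{NR} holds, then $\|w\|_\infty\le C\|Tw\|_\infty$ for all $w\in C(\T;\R^d)$. If it fails, then there are $w^k\in C(\T;\R^d)$ with $\|w^k\|_\infty=1$ and $\|Tw^k\|_\infty+\|w^k\|_{L^1}\to0$.
\end{lemma}

\begin{proof}
Write $[Tw](t)=\sum_{j=0}^nT_j(t)w(t-\theta_j)$ with $\theta_0:=0$ and continuous matrices $T_j$. Let $\Lambda\subset\T$ be the countable group generated by the $\theta_j$.

Suppose that $\|w^k\|_\infty=|w^k(t_k)|=1$ and $\|Tw^k\|_\infty\to0$. Along a subsequence, $t_k\to t_*$ and $w(t_*+\lambda):=\lim w^k(t_k+\lambda)$ exists for all $\lambda\in\Lambda$. Put $w:=0$ outside $t_*+\Lambda$. Then $w$ is bounded, $Tw=0$ and $w(t_*)\ne0$. This proves the first claim.

Conversely, let $w$ have these three properties, and let $|\lambda|$ be the word length in $\Lambda$ with respect to the $\pm\theta_j$. For $k\in\N$ put $\tilde w(t_*+\lambda):=(1-|\lambda|/k)_+w(t_*+\lambda)$, and $\tilde w:=0$ outside $t_*+\Lambda$. This function vanishes outside a finite set, and $\sup|T\tilde w|\le C/k$. Let $\chi_\delta(t):=(1-\operatorname{dist}(t,\Z)/\delta)_+$ and $w_\delta(t):=\sum_{p\in\T}\tilde w(p)\chi_\delta(t-p)$. Then
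\[
[Tw_\delta](t)=\sum_{p\in\T}\chi_\delta(t-p)\sum_{j=0}^nT_j(t)\tilde w(p-\theta_j).
\]
In both sums over $p$ only finitely many terms occur, and for small $\delta$ they have disjoint supports. Hence, for small $\delta$, we have $\|w_\delta\|_\infty\ge|w(t_*)|$, $\|Tw_\delta\|_\infty\le(C+1)/k$ and $\|w_\delta\|_{L^1}\le1/k$. Take $w^k:=w_\delta/\|w_\delta\|_\infty$.
\end{proof}

\begin{lemma}\label{lem:est}
If \eqref{NR} holds, then there are $C$ and $N$ such that
\begin{equation}\label{est}
\|v\|_X\le C\big(\|Lv\|_Y+\|P_Nv\|_X\big)\quad\mbox{for all }v\in X.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there are $v^k$ with $\|v^k\|_X=1$ and $\|Lv^k\|_Y+\|P_kv^k\|_X\to0$. Since $P_N=P_NP_k$ for $k\ge N$, Lemma \ref{lem:osc} applies. With $w^k:=v^k(\cdot,0)$, \eqref{voc} gives
\[
v^k=Ew^k+D\widetilde Bv^k+o(1)=Ew^k+o(1)
\]
in the supremum norm. Hence $Tw^k=Rv^k+o(1)\to0$, and $w^k\to0$ by Lemma \ref{lem:T}. So $v^k\to0$ and $Av^k=(B+\widetilde B)v^k+o(1)\to0$ uniformly, which is a contradiction.
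\end{proof}

\subsection{Proofs of Theorems \ref{thm:sys} and \ref{thm:iff}}

\begin{proof}[Proof of Theorem \ref{thm:sys}]
By Lemmas \ref{lem:est} and \ref{lem:abs}, the map $\vp\mapsto S_\vp u\in X$ is $C^\infty$-smooth. Thus $\de_t^ku\in X$ for all $k$. For $v=\de_t^ku$ both partial derivatives of $V_j$ are continuous, so $v\in C^1$. This proves (i).

Let the data be smooth. If all $\de_t^ku$ are $C^r$-smooth, then so are all $\de_x\de_t^ku_j=\de_t^k(f_j(\cdot,u)-\de_tu_j)/a_j$. Hence all $\de_t^ku$ are $C^{r+1}$-smooth, and (ii) follows by induction.

The first claim of (iii) is again given by Lemma \ref{lem:abs}. For the second one, fix $x_0\in[0,1]$. The Cauchy--Kovalevskaya theorem provides an analytic solution near $\T\times\{x_0\}$ with the data $u(\cdot,x_0)$. It coincides with $u$, by integration along characteristics and Gronwall's inequality in $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
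Assume (a). Let $(v^k)$ be bounded in $X$ with $Lv^k$ convergent. The functions $P_Nv^k$ are bounded in $C^1(\Pi)$, so along a subsequence they converge uniformly for each $N$. Take any two further subsequences and let $\tilde v^k$ be their difference. Then $L\tilde v^k\to0$ and Lemma \ref{lem:osc} applies to $\tilde v^k$, so the proof of Lemma \ref{lem:est} gives $\tilde v^k\to0$ in $X$. Thus $(v^k)$ has a convergent subsequence. This property of $L$ is equivalent to (b).

Further, $\de_tu$ is continuous by Theorem \ref{thm:sys}. Let $L_\vp$ be the operator $L$ with its coefficients shifted by $\vp$. Then
\[
L(S_\vp v-v)=(S_\vp Lv-Lv)+(L-L_\vp)S_\vp v.
\]
If $\de_tLv$ is continuous, then this expression divided by $\vp$ converges in $Y$ as $\vp\to0$. Also $P_N(S_\vp v-v)/\vp$ converges in $X$. By \eqref{est}, $(S_\vp v-v)/\vp$ converges in $X$. This proves (c).

Now let (a) fail, and take $w^k$ from Lemma \ref{lem:T}. The operator $D\widetilde B$ is of Volterra type in $x$, so $I-D\widetilde B$ is invertible in $C(\Pi;\R^d)$. Put $v^k:=(I-D\widetilde B)^{-1}Ew^k$. Then $v^k(\cdot,0)=w^k$ and $Av^k=(B+\widetilde B)v^k$, and $(v^k)$ is bounded in $X$. Lemma \ref{lem:osc} applies to $Ew^k$ and gives
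\[
v^k-Ew^k=(I-D\widetilde B)^{-1}D\widetilde BEw^k\to0\quad\mbox{uniformly.}
\]
Hence $Lv^k=(0,Tw^k+o(1))\to0$. Since $(w^k)$ has no uniformly convergent subsequence, (b) fails.

Suppose that (c) holds nevertheless. The closed graph theorem gives
\begin{equation}\label{cg}
\|\de_tv\|_\infty\le C\big(\|v\|_X+\|\de_tLv\|_Y\big)
\end{equation}
for all $v\in X$ with $\de_tLv\in Y$. Put $z^k:=\int_0^1(\vp-\frac12)S_\vp v^k\,d\vp$, so that $\de_tz^k=v^k-P_0v^k$. The $L^1(\T)$-norms of $v^k(\cdot,x)$ and $[Av^k](\cdot,x)$ tend to zero uniformly in $x$. Hence $z^k\to0$ and $P_0v^k\to0$ in $X$, and $\de_tLz^k=L\de_tz^k+o(1)\to0$. But $\liminf\|\de_tz^k\|_\infty\ge1$, contrary to \eqref{cg}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nec}}

Dividing $u_j$ by $\exp\int_0^xb_j/a_j\,dy$ and replacing $H_1$ by $H_1\diag(c_j)$, we may assume $b_j=0$ and $c_j=1$. Put $\Theta_N:=\diag(e^{-2\pi iN\theta_j})$. The closure $\mathbb G$ of $\{\Theta_N:N\in\Z\}$ is a compact group, and each of its points is a limit of $\Theta_N$ along some sequence $N\to+\infty$. For $\xi\in\C^n$ we have
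\[
T(e^{2\pi iNt}\xi)=e^{2\pi iNt}(H_0+H_1\Theta_N)\xi.
\]
If \eqref{det} fails, then $T$ is not bounded below, so \eqref{NR} fails by Lemma \ref{lem:T}.

If \eqref{det} holds, then $(H_0+H_1\Theta)^{-1}$ extends from $\mathbb G$ to a smooth function on the torus of all diagonal unitary matrices. The Fourier coefficients $K_\alpha$, $\alpha\in\Z^n$, of this function are summable. Put $[T'w](t):=\sum_\alpha K_\alpha w(t-\sum_j\alpha_j\theta_j)$. Then $T'T$ is the convolution with a finite discrete matrix measure on $\T$ whose Fourier coefficients all equal $I$. This measure is $I\delta_0$, so $T'Tw=w$ for every bounded $w$. Hence \eqref{NR} holds.

From now on let \eqref{det} fail, and fix $\Theta_*\in\mathbb G$ with $\det(H_0+H_1\Theta_*)=0$. We look for $f$ in the form $f_j=a_j(x)\sum_l\kappa_{jl}(x)u_l$, where $\kappa$ is a real continuous matrix function with zero diagonal. The functions $u_j=e^{2\pi iN(t-\tau_j(x))}y_j(x)$ solve the differential equations if
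\begin{equation}\label{ode}
y_j'=\sum_l\kappa_{jl}e^{2\pi iN(\tau_j-\tau_l)}y_l,\quad j\le n.
\end{equation}
Let $W_N(\kappa)$ be the matrix which maps $y(0)$ to $y(1)$. A nontrivial solution of this form satisfies the boundary condition if and only if $y(0)$ is a null vector of $H_0+H_1\Theta_NW_N(\kappa)$. Put
\[
\mathcal D_N(\kappa):=\det\big(H_0+H_1\Theta_NW_N(\kappa)\big).
\]
We shall find an arbitrarily small $\kappa$ and increasing integers $N_k\ge2^k$ with $\mathcal D_{N_k}(\kappa)=0$ for all $k$.

\emph{Step 1: an auxiliary polynomial.} Let $p(W):=\det(H_0+H_1\Theta_*W)$. If $p\equiv0$, then all $\mathcal D_N$ vanish and $\kappa=0$ will do. So let $p\not\equiv0$. We claim that $p(W_*)\ne0$ for some $W_*\in SL_n(\C)$.

Otherwise, for invertible $W$, the polynomial $s\mapsto p(sW)$ of degree at most $n$ vanishes at the $n$ roots of $s^n\det W=1$. Hence $p(W)=p(0)(1-\det W)$ for all $W$. Then $p(0)=\det H_0\ne0$, and $\det(I+KW)=1-\det W$ with $K:=H_0^{-1}H_1\Theta_*$. Since $n\ge2$, the linear terms give $\operatorname{tr}(KW)=0$ for all $W$. So $K=0$, which is absurd.

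Write $W_*=(I+G_r)\cdots(I+G_1)$, where each $G_i$ has at most one nonzero entry, lying off the diagonal. Let $G(x):=\sum_i\eta_i(x)G_i$, where $\eta_i$ is continuous, is supported in $((i-1)/r,i/r)$ and has integral one. For $\zeta\in\C$, the equation $y'=\zeta Gy$ has the transition matrix $W(\zeta):=(I+\zeta G_r)\cdots(I+\zeta G_1)$. The polynomial $g(\zeta):=p(W(\zeta))$ satisfies $g(0)=0$ and $g(1)\ne0$.

\emph{Step 2: averaging.} Put $\kappa^{N,\zeta}_{jl}:=2\re\big(\zeta G_{jl}e^{-2\pi iN(\tau_j-\tau_l)}\big)$. For $\kappa+\kappa^{N,\zeta}$ in place of $\kappa$, the coefficients in \eqref{ode} are
\[
\zeta G_{jl}+\kappa_{jl}e^{2\pi iN(\tau_j-\tau_l)}+\overline{\zeta G_{jl}}\,e^{4\pi iN(\tau_j-\tau_l)}.
\]
By \eqref{ac} and the Riemann--Lebesgue lemma they tend to $\zeta G_{jl}$ weakly$^*$ in $L^\infty$ as $N\to\infty$. The fundamental matrices are uniformly Lipschitz in $x$, so one can pass to the limit in the integrated form of \eqref{ode}. The same is true if $\kappa$ and $\zeta$ run through convergent sequences. Consequently,
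\begin{equation}\label{lim}
\mathcal D_N(\kappa+\kappa^{N,\zeta})\to g(\zeta)\quad\mbox{as }N\to\infty,\ \Theta_N\to\Theta_*,
\end{equation}
uniformly for $|\zeta|\le1$ and for $\kappa$ in a compact set.

\emph{Step 3: choice of $\kappa$.} We use the supremum of the moduli of the entries as the norm of a matrix function. By Gronwall's inequality, the $\mathcal D_N$ have a common Lipschitz constant $C$ on $\{\|\kappa\|\le1\}$. Given $\eps\in(0,1)$, choose successively $\delta_k\in(0,1)$ such that
\[
2\|G\|\sum_k\delta_k\le\eps,\qquad m_k:=\min_{|\zeta|=\delta_k}|g(\zeta)|>0,\qquad 2C\|G\|\sum_{i>k}\delta_i<\frac{m_k}2.
\]
Let $\mathcal Z:=\prod_k\{|\zeta_k|\le\delta_k\}$, with the product topology. By \eqref{lim} we can choose successively increasing $N_k\ge2^k$ such that $|\mathcal D_{N_k}(\sum_{i\le k}\kappa^{N_i,\zeta_i})-g(\zeta_k)|<m_k/2$ on $\mathcal Z$. Then $\kappa(\zeta):=\sum_i\kappa^{N_i,\zeta_i}$ depends continuously on $\zeta\in\mathcal Z$, has norm at most $\eps$, and satisfies
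\[
|\mathcal D_{N_k}(\kappa(\zeta))-g(\zeta_k)|<m_k\quad\mbox{for all $k$ and all }\zeta\in\mathcal Z.
\]
Fix $s\in\N$ and put $\zeta_k=0$ for $k>s$. The linear homotopy between $(\mathcal D_{N_k}(\kappa(\zeta)))_{k\le s}$ and $(g(\zeta_k))_{k\le s}$ has no zeros on the boundary of the remaining polydisc. The second map has positive Brouwer degree, so the first one has a zero. Since $\mathcal Z$ is compact, some $\zeta\in\mathcal Z$ satisfies $\mathcal D_{N_k}(\kappa(\zeta))=0$ for all $k$.

\emph{Step 4: the solutions.} We now have complex solutions $u^k$ with $u^k(t,0)=e^{2\pi iN_kt}\xi_k$ and $|\xi_k|=1$. By \eqref{ode} they are uniformly bounded. The series $u:=\re\sum_kk^{-2}N_k^{-l}u^k$ converges uniformly together with its time derivatives up to order $l$. If $l\ge1$, the differential equations show that the series of $x$-derivatives converges uniformly as well. So $u$ is a weak solution, and it is classical for $l\ge1$. The Fourier coefficients of $\de_t^{l+1}u(\cdot,0)$ are unbounded. \qed

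\subsection{Proof of Corollary \ref{cor:22}}

The equation $Tw=0$ reads $w_1=r_1w_2$ and $c_2(t)w_2(t-\theta_2)=r_2c_1(t)w_1(t-\theta_1)$. For $y(t):=w_2(t-\theta_2)$ it becomes
\[
y(t)=\rho(t)y(t-\theta).
\]
This equation splits over the orbits of the rotation by $\theta$. If $r_1r_2=0$, both \eqref{NR} and \eqref{av} hold. If $\theta=p/q$, an orbit carries a nonzero solution exactly if the product of the values of $\rho$ on it is one.

Let $\theta$ be irrational and $r_1r_2\ne0$. Then $|y(t+k\theta)|=e^{\beta_k(t)}|y(t)|$, where $\beta_k$, $k\in\Z$, is the additive cocycle over the rotation with $\beta_1(t)=\ln|\rho(t+\theta)|$. So \eqref{NR} means that $\sup_k\beta_k(t)=\infty$ for all $t$. By Weyl's equidistribution theorem, $\beta_k(t)/k\to\int_0^1\ln|\rho|\,ds$ as $|k|\to\infty$. Hence \eqref{NR} holds if this integral is not zero. If it is zero, then each $\beta_l$ has mean zero and therefore has a zero. Then \eqref{NR} fails by Lemma \ref{lem:coc}. This proves (i).

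In the two cases listed in (ii), condition \eqref{av} holds for all $f$ and $u$, and Theorem \ref{thm:sys} applies. In every other case choose $b_1,b_2$ such that $\rho\equiv\operatorname{sgn}(r_1r_2)$. Then \eqref{av} fails, and Theorem \ref{thm:nec} applies. \qed

\section{Proofs for second-order equations}\label{sec:eq}

\subsection{Reduction of the 1D equation to a first-order system}

\begin{proof}[Proof of Corollary \ref{cor:eq}]
The functions $v_1:=\de_tu+a\de_xu$, $v_2:=\de_tu-a\de_xu$ and $v_3:=u$ satisfy
\begin{gather*}
\de_tv_1-a\de_xv_1=\de_tv_2+a\de_xv_2=f\Big(x,v_3,\frac{v_1+v_2}2,\frac{v_1-v_2}{2a}\Big)-\frac{a'}2(v_1-v_2),\\
\de_tv_3+2a\de_xv_3=\frac{3v_1-v_2}2,\\
v_1(t,0)=-v_2(t,0),\qquad v_2(t,1)=v_1(t,1),\qquad v_3(t,0)=0.
\end{gather*}
This is a problem of the type \eqref{sys}, with $b_{11}=(b_+-a')/2$ and $b_{22}=(b_-+a')/2$. The equation $Tw=0$ consists of $w_3=0$ and of the equations from the proof of Corollary \ref{cor:22}, with $r_1=-1$, $r_2=1$ and the stated $\theta$ and $\rho$. So Theorem \ref{thm:sys} applies. The last two claims follow from $b_++b_-=2\de_3f$ and $\rho<0$.
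\end{proof}

\subsection{Weak formulation of \eqref{eq}}

For the rest of this section we assume \eqref{eqass}. When dealing with linear operators we complexify all spaces. Let $H:=H_0^1(M)\times L^2(M)$, with $\|(v,w)\|^2:=\int_M(|\nabla v|^2+|v|^2+|w|^2)$. The operator $\A(v,w):=(w,\Delta v-v)$ with domain $(H^2\cap H_0^1)\times H_0^1$ generates a unitary group $U_0(t)$ on $H$. For a continuous function $\chi$ and a continuous vector field $c$ on $M$ put
\[
K_\chi(v,w):=(0,\chi v),\qquad B_\chi(v,w):=(0,\chi w),\qquad D_c(v,w):=(0,c\cdot\nabla v).
\]
These operators are bounded on $H$, and $K_\chi$ is compact. For $z=(v,\de_tv)$ the equation $Lv=g$ takes the form
\[
z'=\A z+\mathcal B(t)z+(0,g),\qquad \mathcal B(t):=B_{b(t,\cdot)}+D_{c(t,\cdot)}+K_{1+b_0(t,\cdot)}.
\]
Let $U(t)$, $t\in\R$, be the operator which maps $z(0)$ to $z(t)$ when $g=0$. By periodicity, $U(k)=U(1)^k$ for $k\in\Z$.

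\begin{lemma}\label{lem:mon}
The operators $L:\X\to L^2(\Omega)$ and $I-U(1):H\to H$ have isomorphic kernels. Their ranges have the same codimension, and one is closed if and only if the other is.
\end{lemma}

\begin{proof}
The energy inequality, averaged over the initial time, gives $\max_t\|(v,\de_tv)(t)\|\le C\|v\|_\X$ for trigonometric polynomials in $t$. These are dense in $\X$. Hence the solutions $v\in\X$ to $Lv=g$ are the finite energy solutions on $[0,1]$ with $z(0)=z(1)$. They correspond to the solutions of $(I-U(1))z(0)=\mathcal Gg$, where $\mathcal Gg$ is the state at $t=1$ of the solution with zero initial data.

The bounded operator $\mathcal G:L^2(\Omega)\to H$ is surjective. Indeed, any final state is reached by the product of a homogeneous solution and a smooth function of $t$ which vanishes near $0$ and equals one near $1$. Since $\operatorname{ran}L=\mathcal G^{-1}(\operatorname{ran}(I-U(1)))$, the claims follow from the open mapping theorem.
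\end{proof}

\subsection{The evolution modulo compact operators}

We quote the following facts. They rely on the first assumption in \eqref{eqass}.

\smallskip
(F1) Let $\Sigma$ be the compressed characteristic set of $\Box$ over $\R\times M$, normalized so that the time frequency has modulus one. The generalized bicharacteristics, parametrized by $t$, form a continuous flow on $\Sigma$, and the rays are their projections to $M$ (see \cite{MS} and \cite[Section 24.3]{Hor}). With the topology of locally uniform convergence, $\Gamma$ is thus a continuous image of the unit tangent bundle of $M$. In particular, it is compact and connected. The image of the Liouville measure has full support in $\Gamma$ and is invariant under the shift $\sigma\gamma:=\gamma(\cdot+1)$.

\smallskip
(F2) Let $v_k$ solve $\Box v_k=0$ on $\R\times M$ with Dirichlet conditions, and let their initial data tend weakly to zero in $H$. Then, along a subsequence, there is a Radon measure $\nu\ge0$ on $\Sigma$ with the following property. For each compactly supported sum $R$ of an interior and a tangential pseudodifferential operator of order zero, $(R\de_tv_k,\de_tv_k)_{L^2}$ tends to the $\nu$-integral of the principal symbol of $R$. These limits determine $\nu$, and $\nu$ is invariant under the flow (see \cite[Appendice]{Leb}, \cite{BL} and \cite[Appendix A]{LLTT}).

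\smallskip
(F3) If a bicharacteristic lies over the interior of $M$ at $t=0$, then there is such a sequence with $\nu\ne0$ carried by this bicharacteristic. One takes the initial data of a Gaussian beam \cite{Ral}. By the invariance of $\nu$, the beam is needed for small $|t|$ only.

\smallskip
For a bounded operator $K$ on $H$ write $K^t:=U_0(-t)KU_0(t)$, and let $[K]$ be its class in the Calkin algebra, that is, modulo compact operators. A real function $\chi\in C^\infty(M)$ acts on $H$ by multiplication, and $\chi-\chi^*$ is compact. The operators $\chi$ and $K_\chi$ preserve the domain of $\A$. Computing their commutators with $\A$, we get, in the strong sense,
\begin{equation}\label{comm}
\frac d{dt}\chi^t=-2D_{\nabla\chi}^t-K_{\Delta\chi}^t,\qquad \frac d{dt}K_\chi^t=2B_\chi^t-\chi^t.
\end{equation}
In particular, $t\mapsto\chi^t$ is Lipschitz continuous in the operator norm.

Call a weakly null sequence $z=(z_k)$ in $H$ \emph{pure} if (F2) holds for the data $z_k$ without passing to a subsequence. The flow identifies $\Sigma$ with $\R\times(\Sigma\cap\{t=0\})$, and then $\nu=dt\otimes\nu_0$ by invariance. Let $\mu_z$ be the image of $2\nu_0$ in $\Gamma$. We claim that
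\begin{equation}\label{mu}
\langle\chi^tz_k,z_k\rangle\to\int_\Gamma\chi(\gamma(t))\,d\mu_z(\gamma)\quad\mbox{for all $t$ and $\chi$.}
\end{equation}
Indeed, by Duhamel's formula and the compactness of $K_1$, we have $(v_k,\de_tv_k)(t)-U_0(t)z_k\to0$ locally uniformly in $t$. For $\psi\in C_c^\infty(\R)$, (F2) with $R=\psi(t)\chi(x)$ therefore gives
\[
\int\psi(t)\langle2B_\chi^tz_k,z_k\rangle\,dt\to\int\psi(t)\int_\Gamma\chi(\gamma(t))\,d\mu_z\,dt.
\]
By the second formula in \eqref{comm} and an integration by parts, $2B_\chi^t$ can be replaced here by $\chi^t$. The functions $t\mapsto\langle\chi^tz_k,z_k\rangle$ are uniformly Lipschitz, and \eqref{mu} follows.

\begin{lemma}\label{lem:hom}
There is a continuous algebra homomorphism $\Phi$ from $C(\Gamma;\R)$ into the Calkin algebra which maps each function $\gamma\mapsto\chi(\gamma(t))$ to $[\chi^t]$. If $[\PP]=\Phi(p)$ and $z$ is pure, then
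\begin{equation}\label{norm}
\|\PP z_k\|^2\to\int_\Gamma p^2\,d\mu_z.
\end{equation}
\end{lemma}

\begin{proof}
The limits in (F2) are quadratic forms of the data, and they determine $\nu$. So, given finitely many weakly null sequences, we may pass to a subsequence along which their whole linear span consists of pure sequences. Polarization gives complex measures $\mu_{z,y}$, sesquilinear on this span, with $\mu_{z,z}=\mu_z\ge0$ and $\langle\chi^tz_k,y_k\rangle\to\int\chi(\gamma(t))\,d\mu_{z,y}$.

Apply this to $z$, $z':=\chi^tz$ and $y$, and let $p(\gamma):=\chi(\gamma(t))$. With respect to a dominating measure $\lambda$, the nine measures have a matrix of densities $m$ which is positive semidefinite almost everywhere. We have
\[
\int_\Gamma\big(p^2m_{z,z}-2p\re m_{z,z'}+m_{z',z'}\big)\,d\lambda=\lim_{k\to\infty}\big(\langle(\chi^2)^tz_k,z_k\rangle-\|\chi^tz_k\|^2\big)=0,
\]
because $\chi-\chi^*$ is compact. Hence $(p,-1,0)$ is a null vector of $m$ almost everywhere. This gives $\mu_{\chi^tz,y}=p\,\mu_{z,y}$.

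Now let $\PP$ be a real noncommutative polynomial in finitely many operators $\chi_i^{t_i}$, and let $p$ be the same polynomial in the functions $\chi_i(\gamma(t_i))$. By induction, $\mu_{\PP z,y}=p\,\mu_{z,y}$ along a subsequence. Taking $y=\PP z$ and $y=z$, we obtain $\mu_{\PP z}=p^2\mu_z$. Since this can be done inside any subsequence, \eqref{norm} holds for $\PP$.

The norm of $[\PP]$ is the supremum of $\limsup\|\PP z_k\|$ over all weakly null sequences of unit vectors. Thus $\|[\PP]\|\le\max_\Gamma|p|$, and $p\mapsto[\PP]$ is a well-defined contractive homomorphism. The functions $p$ separate rays, so they are dense in $C(\Gamma;\R)$ by the Stone--Weierstrass theorem. Both $\Phi$ and \eqref{norm} extend by continuity.
\end{proof}

\begin{lemma}\label{lem:U}
For all $t\in\R$ the function $\beta_t$ is continuous on $\Gamma$, and $[U(t)]=[U_0(t)]\,\Phi(e^{\beta_t})$.
\end{lemma}

\begin{proof}
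Let $Q(s,t):=\int_s^t\mathcal B(r)^r\,dr$, the integral being a strong one. We first show that $\beta_t-\beta_s$ is continuous and that
\begin{equation}\label{Q}
[Q(s,t)]=\Phi(\beta_t-\beta_s).
\end{equation}
The term $K_{1+b_0}$ contributes a compact operator. Apart from it, $Q(s,t)$ and $\beta_t-\beta_s$ are additive in the interval, and they are linear and bounded in $(b,c)$ for the supremum norm. So we may assume that $b$ and $c$ are smooth and independent of time. By a partition of unity we may also assume $c=\phi\nabla\chi$ with $\phi,\chi\in C^\infty(M)$.

The second formula in \eqref{comm} gives $[\int_s^tB_b^r\,dr]=\frac12\int_s^t[b^r]\,dr$, which is the claim for $b$. Further, $D_c^r=\phi^rD_{\nabla\chi}^r$. Hence $\int_s^tD_c^r\,dr$ is the norm limit of the sums $\sum_i\phi^{t_i}\int_{t_i}^{t_{i+1}}D_{\nabla\chi}^r\,dr$ over partitions with mesh tending to zero. By the first formula in \eqref{comm}, the class of such a sum is the image under $\Phi$ of
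\[
-\frac12\sum_i\phi(\gamma(t_i))\big(\chi(\gamma(t_{i+1}))-\chi(\gamma(t_i))\big).
\]
Since rays have unit speed, these functions tend to $-\frac12\int_s^tc(\gamma)\cdot\dot\gamma\,dr$ uniformly on $\Gamma$. This proves \eqref{Q}.

The operator $W(t):=U_0(-t)U(t)$ satisfies $W'=\mathcal B(t)^tW$ strongly. Therefore, in norm,
\[
W(t+\eps)=\big(I+Q(t,t+\eps)+O(\eps^2)\big)W(t),\qquad e^{-\beta_{t+\eps}}=e^{-\beta_t}\big(1-(\beta_{t+\eps}-\beta_t)+O(\eps^2)\big).
\]
By \eqref{Q}, the function $t\mapsto\Phi(e^{-\beta_t})[W(t)]$ has derivative zero. So it equals $[I]$ for all $t$.
\end{proof}

\subsection{Fredholmness: proof of Theorem \ref{thm:fred}}

By periodicity, $\beta_{k+l}=\beta_k+\beta_l\circ\sigma^k$ for $k,l\in\Z$.

(i) Since $\Gamma$ is connected, $\beta_l$ has constant sign. If $\beta_l<0$, then $\|[U(1)]^l\|<1$ by Lemma \ref{lem:U}. Hence $I-sU(1)$ is Fredholm for all $s\in[0,1]$, and its index is zero. If $\beta_l>0$, then $\beta_{-l}<0$, and the same argument applies to $I-U(1)^{-1}=-U(1)^{-1}(I-U(1))$. Now use Lemma \ref{lem:mon}.

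(ii) Let \eqref{NR2} fail. By Lemma \ref{lem:coc} there is a ray $\gamma$ with $\sup_{k\in\Z}\beta_k(\gamma)<\infty$. Let $\eps\in(0,1)$. Put $\omega_k:=e^{-\eps|k|/2}$ for $|k|\le k_0$ and $\omega_k:=0$ otherwise. Since $e^{\eps/2}-1<\eps$, for large $k_0$ we have
\begin{equation}\label{om}
\sum_k(\omega_{k-1}-\omega_k)^2e^{2\beta_k(\gamma)}<\eps^2\sum_k\omega_k^2e^{2\beta_k(\gamma)}.
\end{equation}
This inequality persists for nearby rays, and the rays with $\gamma(0)\notin\de M$ form an open dense set. So we may replace $\gamma$ by a ray which satisfies \eqref{om}, starts in the interior and has no positive integer period.

By (F3) there is a pure sequence $(z_j)$ whose measure is the unit mass at $\gamma$. By \eqref{norm}, $(\PP-p(\gamma))z_j\to0$ whenever $[\PP]=\Phi(p)$. Hence, as $j\to\infty$,
\[
U(k)z_j=e^{\beta_k(\gamma)}U_0(k)z_j+o(1),\qquad \chi^tU_0(k)z_j=\chi(\gamma(t+k))U_0(k)z_j+o(1).
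\]
For $k\ne k'$ choose $t$ and $\chi$ with $\chi(\gamma(t+k))\ne\chi(\gamma(t+k'))$. Since $\chi^t$ is self-adjoint up to a compact operator, $\langle U_0(k)z_j,U_0(k')z_j\rangle\to0$. For $y_j:=\sum_k\omega_kU(k)z_j$, inequality \eqref{om} now says that
\[
\lim\|(I-U(1))y_j\|<\eps\lim\|y_j\|.
\]
The $y_j$ tend weakly to zero, and $\eps$ is arbitrary. So $I-U(1)$ is not bounded below on any closed subspace of finite codimension. Lemma \ref{lem:mon} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:eq}}\label{sec:boot}

In this subsection $\|\cdot\|$ is the norm of $L^2(\Omega)$. There are $C$ and $N_0$ such that
\begin{equation}\label{est2}
\|v\|_{H^1}\le C\big(\|Lv\|+\|P_{N_0}v\|\big)\quad\mbox{for all }v\in\X.
\end{equation}
Otherwise there are $v^k$ with $\|v^k\|_{H^1}=1$ and $\|Lv^k\|+\|P_kv^k\|\to0$. They are bounded in $\X$. By Theorem \ref{thm:fred} (i) a subsequence converges in $\X$, and its limit must be zero, which is impossible.

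The nonlinearity need not define a smooth map on $\X$, so Lemma \ref{lem:abs} cannot be applied yet. We estimate Fourier coefficients instead.

\emph{Proof of (i).} Write $Jv:=(v,\de_tv,\nabla v)$ and $\uu:=Ju$, and omit the argument $x$ of $f$. Let $F$ be the fibre derivative of $f$ along $\uu$, so that $Lv=\Box v-FJv$. Note that $u\in\X$. Let $\hat\uu_j$ be the Fourier coefficients of $\uu$ in time. Fix $k\in\N$ and put
\[
e(N)^2:=\sum_{j\in\Z}\min\{1,|j|/N\}^{2k}\|\hat\uu_j\|_{L^2(M)}^2.
\]
Take an even $\zeta\in C_c^\infty((-2,2);[0,1])$ with $\zeta=1$ on $[-1,1]$. Let $Z_N$ multiply the $j$-th Fourier coefficient by $\zeta(j/N)$. This is the convolution in $t$ with an approximate identity. Since $\uu$ and $F$ are continuous, $\uu_N:=Z_N\uu\to\uu$ uniformly, and the commutator $Z_NF-FZ_N$ tends to zero in the operator norm of $L^2$.

Put $\mathbf w:=\uu-\uu_N$. Then $\|\mathbf w\|\le e(N)$ and, as $N\to\infty$,
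\[
f(\uu)=f(\uu_N)+F\mathbf w+r,\qquad\|r\|\le o(1)\|\mathbf w\|.
\]
Fix an integer $K\ge2$ and let $Q:=I-Z_{KN}$. Then $Q\uu=Q\mathbf w$, and therefore
\[
LQu=Qf(\uu_N)+(QF-FQ)\mathbf w+Qr.
\]
For $N\ge N_0$ we have $P_{N_0}Q=0$. So \eqref{est2} gives
\begin{equation}\label{high}
\|Q\uu\|\le C\|Qf(\uu_N)\|+o(1)e(N).
\end{equation}
We use the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|g^{(i)}\|_{L^{2k/i}(\T)}\le C_k\|g\|_\infty^{1-i/k}\|g^{(k)}\|_{L^2(\T)}^{i/k},\quad1\le i\le k,
\end{equation}
for each fixed $x$. The $\uu_N$ are uniformly bounded. Hence the chain rule, H\"older's inequality and integration over $M$ give $\|\de_t^kf(\uu_N)\|\le C_k\|\de_t^k\uu_N\|\le C_kN^ke(N)$. Here and below $C_k$ is independent of $K$ and $N$. Since $Q$ removes all frequencies up to $KN$, we get $\|Qf(\uu_N)\|\le C_kK^{-k}e(N)$.

In $e(2K^2N)$, the frequencies $|j|\ge2KN$ contribute at most $\|Q\uu\|$. For the other frequencies we have $|j|/(2K^2N)\le K^{-1}\min\{1,|j|/N\}$. Together with \eqref{high} this yields
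\[
e(2K^2N)\le\big(C_kK^{-k}+o(1)\big)e(N)\quad\mbox{as }N\to\infty.
\]
Choose $K$ with $C_kK^{-k}<(2K^2)^{-k/3}$. Iteration and the monotonicity of $e$ give $e(N)=O(N^{-k/3})$, and hence $\|\hat\uu_j\|_{L^2(M)}=O(|j|^{-k/3})$. As $k$ is arbitrary, all $\de_t^i\uu$ belong to $L^2(\Omega)$. By \eqref{GN} they belong to $L^p(\Omega)$ for every finite $p$. Now $\de_t^iu\in H_0^1(\Omega)$ solves the elliptic equation
\begin{equation}\label{ell}
(\de_t^2+\Delta)\de_t^iu=2\de_t^{i+2}u-\de_t^if(\uu),
\end{equation}
whose right-hand side is in $L^p$. Hence $\de_t^iu\in W^{2,p}(\Omega)\subset C^1(\Omega)$ for $p>\dim\Omega$.

\emph{Proof of (ii).} Let $p>\dim\Omega$ and $s\ge1$. If all $\de_t^iu$ belong to $W^{s+1,p}$, then the right-hand sides of \eqref{ell} belong to $W^{s,p}$. So all $\de_t^iu$ belong to $W^{s+2,p}$, and induction gives $u\in C^\infty$.

\emph{Proof of (iii).} Fix an integer $s>\frac12\dim\Omega$. Let $X:=\{v\in H^{s+1}\cap H_0^1(\Omega):\Box v\in H^s\}$, with the graph norm, and $Y:=H^s(\Omega)$. Since $H^s$ is an algebra, $\F(v):=\Box v-f(Jv)$ is smooth from $X$ to $Y$ and extends holomorphically to a complex neighbourhood of $u$. By Lemma \ref{lem:abs}, it suffices to prove \eqref{est} for these spaces.

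By (ii), $F$ is smooth. Let $v\in X$ and $R:=\|Lv\|_{H^s}+\|v\|_{H^s}$. Applying \eqref{est2} to $\de_t^sv$, we get $\|\de_t^sv\|_{H^1}\le CR$. Next, $(\de_t^2+\Delta)v=2\de_t^2v-Lv-FJv$. The elliptic estimate for the Dirichlet problem therefore gives
\[
\|\de_t^jv\|_{H^{s+1-j}}\le C\big(\|\de_t^{j+1}v\|_{H^{s-j}}+R\big),\quad j=s-1,\dots,0.
\]
Thus $\|v\|_{H^{s+1}}\le CR$, and hence $\|v\|_X\le CR$. Finally, $\|v\|_{H^s}\le\eps\|v\|_{H^{s+1}}+C_\eps\|v\|_{H^1}$, and another application of \eqref{est2} gives \eqref{est}. \qed

\section{Appendix}

In the first lemma, an a priori estimate takes the place of the Fredholm assumption in \cite{Dan} and \cite[Corollary 4.2]{KR}.

\begin{lemma}\label{lem:abs}
Let $X$ and $Y$ be Banach spaces, let $S_\vp$ be a strongly continuous group of linear isometries of $X$ with $S_1=I$, and define $P_N$ by \eqref{PN}. Let $\F:X\to Y$ be $C^\infty$-smooth, with $\F(S_\vp u)=0$ for all $\vp$. If $L:=\F'(u)$ satisfies \eqref{est}, then $\vp\mapsto S_\vp u\in X$ is $C^\infty$-smooth. It is analytic if $\F$ is analytic near $u$.
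\end{lemma}

\begin{proof}
Put $y(\vp):=S_\vp u$ and $G(v):=(\F(v),P_Nv)$. Then $G\circ y$ is a trigonometric polynomial, and $\|v\|\le C\|G'(u)v\|$ for all $v$. We use the following observation. If $\Lambda_\eps\to G'(u)$ in norm and $\Lambda_\eps v_\eps$ converges as $\eps\to0$, then $v_\eps$ converges. Indeed, $v_\eps$ is bounded for small $\eps$, and hence $G'(u)v_\eps$ converges.

Take $v_\eps:=(y(\eps)-u)/\eps$ and $\Lambda_\eps:=\int_0^1G'(u+s(y(\eps)-u))\,ds$. The observation shows that $y$ is differentiable at $0$. By the group property, $y\in C^1$.

Suppose that $y\in C^k$ with $k\ge1$. The difference $(G\circ y)^{(k)}-G'(y)y^{(k)}$ involves only derivatives of $y$ of order less than $k$. Hence $G'(y)y^{(k)}$ is $C^1$-smooth, and so is $G'(y)$. Therefore $G'(y(\eps))(y^{(k)}(\eps)-y^{(k)}(0))/\eps$ converges. The observation and the identity $y^{(k)}(\vp)=S_\vp y^{(k)}(0)$ give $y\in C^{k+1}$.

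In the analytic case choose $K$ such that $\|G^{(k)}(u)\|\le K^kk!$ and $\|(G\circ y)^{(k)}(0)\|\le K^kk!$ for $k\ge1$. By the chain rule, the numbers $p_k:=\|y^{(k)}(0)\|/k!$ satisfy
\[
p_k\le C\Big(K^k+\sum_{l=2}^kK^l\sum_{\substack{k_1+\dots+k_l=k\\ k_1,\dots,k_l\ge1}}p_{k_1}\cdots p_{k_l}\Big),\quad k\ge1.
\]
By induction they are at most the Taylor coefficients of the solution $p(z)$ to
\[
p=C\Big(\frac{Kz}{1-Kz}+\frac{K^2p^2}{1-Kp}\Big),\qquad p(0)=0.
\]
This solution is analytic near $0$ by the implicit function theorem. So there is $R$ with $\|y^{(k)}(\vp)\|=\|y^{(k)}(0)\|\le R^kk!$ for all $\vp$ and all $k\ge1$.
\end{proof}

\begin{lemma}\label{lem:coc}
Let $\sigma$ be a homeomorphism of a compact metric space $Z$ which preserves a finite Borel measure of full support. Let $\beta_k\in C(Z;\R)$, $k\in\Z$, satisfy $\beta_{k+l}=\beta_k+\beta_l\circ\sigma^k$. If $\sup_{k\in\Z}\beta_k(z)=\infty$ for all $z$, then some $\beta_l$ with $l\in\N$ has no zeros.
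\end{lemma}

\begin{proof}
By compactness there is $m$ with $\max_{|k|\le m}\beta_k>0$ on $Z$. Let $K:=\max_{|k|\le m}\|\beta_k\|_\infty$. Again by compactness, there is $l\ge m$ with $\max_{|k|\le l}\beta_k\ge K+1$ on $Z$.

For given $z$, let the last maximum be attained at $k$. Then $|k|>l-m$, since otherwise the choice of $m$, used at the point $\sigma^kz$, would give a larger value. Hence $\max\{\beta_l(z),\beta_{-l}(z)\}\ge1$. At the point $\sigma^lz$ this says that $\beta_l(z)>-1$ implies $\beta_l(\sigma^lz)\ge1$. So no point of the open set $\{|\beta_l|<1\}$ returns to it under iteration of $\sigma^l$. By the Poincar\'e recurrence theorem this set has measure zero, and hence it is empty.
\end{proof}

\end{document}
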